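\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Erd\H{o}s sumset conjecture without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg found the sum of two infinite sets inside every $A\subseteq\N$ of Banach density greater than $\frac12$, and inside the union of two translates of every $A$ of positive Banach density. Moreira, Richter and Robertson later showed that one translate is always enough. We give a short proof of this stronger statement from an invariant mean and Parseval's identity. It uses no ergodic theorem and no decomposition into structured and pseudorandom parts. The same method proves the versions of these results for countable amenable groups.
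\end{abstract}

\maketitle

\section{Introduction}

The \emph{(upper) Banach density} of a set $A\subseteq\N=\{1,2,\ldots\}$ is
\[
\BD(A):=\lim_{n\to\infty}\max_{k\geq 0}\frac{|A\cap\{k+1,\ldots,k+n\}|}{n},
\]
and the \emph{sumset} of $B$ and $C$ is $B+C:=\{b+c:\ b\in B,\ c\in C\}$. The following problem is recorded in \cite[p.~85]{EG} and \cite{Nathanson}.

\begin{conj*}[Erd\H{o}s]
Every subset of $\N$ of positive lower density contains the sumset of two infinite subsets of $\N$.
\end{conj*}

Nathanson \cite{Nathanson} obtained one infinite summand and one arbitrarily large finite summand. Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite[Theorems 1.1 and 1.2]{DGJLLM} obtained infinite $B$ and $C$ with $B+C\subseteq A\cup(A+k)$ for some $k$ when $\BD(A)>0$, and with $B+C\subseteq A$ when $\BD(A)>\frac12$. Moreira, Richter and Robertson \cite{MRR} settled the conjecture with the next theorem, which contains both of those results. Our purpose is to give it a simpler proof.

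\begin{thm}\label{integers}
Every $A\subseteq\N$ with $\BD(A)>0$ contains $B+C$ for some infinite sets $B\subseteq\N$ and $C\subseteq A$.
\end{thm}

Our argument also gives the extensions to amenable groups in \cite[Theorems 3.1 and 4.1]{DGJLLM}; see Remark \ref{indices} about the indices in the second of these.

\begin{thm}\label{amenable}
Let $G$ be a countably infinite amenable group and let $A\subseteq G$ satisfy $\BD(A)>0$. There are $h\in G$ and injective sequences $(b_n)$ in $G$ and $(c_n)$ in $A$ such that
\[
b_ic_j\in A\quad(i\leq j)\qquad\text{and}\qquad c_ib_j\in hA\quad(i<j).
\]
If $\BD(A)>\frac12$, then $h$ can be taken to be the identity.
\end{thm}

It gives as well the following form of \cite[Theorem 1.3]{MRR}, which contains \cite[Theorem 3.5]{DGJLLM}.

\begin{thm}\label{twosided}
Let $(F_n)$ be a two-sided F\o lner sequence in a countably infinite group $G$, and let $A\subseteq G$ satisfy $\limsup_n|A\cap F_n|/|F_n|>0$. Then $A$ contains the product set $BC$ of some infinite sets $B\subseteq G$ and $C\subseteq A$.
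\end{thm}

The proof of Theorem \ref{integers} in \cite{MRR} was shortened by Host \cite{Host}, and further proofs were given by Kra, Moreira, Richter and Robertson \cite{KMRRsums,KMRRshort}. The simplest we know is the one in \cite{KMRRshort}. It starts from a correspondence principle, quoted from \cite{KMRRsums}, that provides a generic point in an ergodic system all of whose eigenfunctions are continuous. It then uses the mean ergodic theorem, the Koopman--von Neumann decomposition and an approximation by eigenfunctions. The proof of Theorem \ref{amenable} in \cite{DGJLLM} uses Lindenstrauss' pointwise ergodic theorem, Bergelson's intersectivity lemma, quasi-tilings and Ramsey's theorem. None of these tools is needed below. Beyond the Stone--\v{C}ech compactification, we quote only textbook integration and Hilbert space theory.

The idea is as follows. An invariant mean turns the relation $x+y\in A$ into a measurable kernel $W(p,q)$ with values in $[0,1]$. Iterated means do not commute, so $W$ need not be symmetric. However, if $\iint W(p,q)W(q,p)>0$, then $B$ and $C$ can be chosen greedily. This integral is the trace of $L^2$, where $L$ is the operator with kernel $W$. The main observation is that $L$ is symmetric \emph{on its own range}, which makes the trace a sum of squares.

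Several ingredients have precedents. Elements of $B$ and $C$ are chosen alternately in \cite{DGJLLM}. Keeping an intersection of positive measure at each step is in the spirit of Bergelson's lemma \cite{Bergelson} and of the iteration in \cite{KMRRshort}. Measures on the space of ultrafilters are applied to sumsets in \cite{Beiglbock,MRR}, and $W$ is an analogue of a graph limit \cite{LS,ES}. The interchange of means in \eqref{swap} is a form of the classical double limit property of inner products (cf.\ \cite{Grothendieck}), called stability in model theory; see \cite{Conant} for an application to product sets. Martin-Pizarro and Palac\'in \cite{MP} have recently treated stronger sumset theorems by model theory. We have seen only excerpts of that preprint and make no detailed comparison with it. The theorems above are not new. Our contribution is the proof, specifically Lemmas \ref{select} and \ref{trace}.

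Section \ref{prelim} constructs the kernel and Section \ref{selection} contains the greedy choice. Theorem \ref{integers} is proved in Section \ref{Z}, and Theorems \ref{amenable} and \ref{twosided} in Section \ref{groups}. All functions are real-valued, and $G$ always denotes a countably infinite group.

\section{Preliminaries}\label{prelim}

\subsection{Means}

A \emph{mean} on $G$ is a positive linear functional $m$ on $\ell^\infty=\ell^\infty(G)$ with $m(1)=1$. We write $\E_xf(x)$ for $m(f)$ and $m(U)$ for $m(1_U)$. The Riesz representation theorem on the Stone--\v{C}ech compactification gives the following.

\begin{fact}
Let $X=\beta G$, and identify $\ell^\infty$ with the algebra $C(X)$ by continuous extension. For every mean $m$ there is a regular Borel probability measure $\mu$ on $X$ with $m(f)=\int f\,d\mu$ for all $f\in\ell^\infty$. The functions in $\ell^\infty$ are dense in $H:=L^2(\mu)$.
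\end{fact}

Thus $\ip{f}{g}=\E_xf(x)g(x)$ for $f,g\in\ell^\infty$. The letters $x,y,z,t$ range over $G$, and $p,q$ range over $X$. The symbol $\iint$ denotes integration against $\mu\times\mu$ on the product $\sigma$-algebra.

A bounded family $(u_x)$ in $H$ has an \emph{average} $\bar u\in H$, defined by $\ip{\bar u}{w}=\E_x\ip{u_x}{w}$ for all $w\in H$. Two means cannot in general be interchanged, but for bounded families $(u_x)$ and $(w_z)$ the definition of the average gives
\begin{equation}\label{swap}
\E_x\E_z\ip{u_x}{w_z}=\ip{\bar u}{\bar w}=\E_z\E_x\ip{u_x}{w_z}.
\end{equation}

\subsection{Amenable groups}\label{folner}

A sequence $(F_n)$ of nonempty finite subsets of $G$ is a \emph{F\o lner sequence} if $|xF_n\triangle F_n|/|F_n|\to0$ for each $x$. It is \emph{two-sided} if also $|F_nx\triangle F_n|/|F_n|\to0$ for each $x$. The group is \emph{amenable} if it has a F\o lner sequence, and then $\BD(A)$ is the supremum of $\limsup_n|A\cap F_n|/|F_n|$ over all F\o lner sequences.

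Given $A$ and $(F_n)$, pass to a subsequence on which this $\limsup$ is a limit. Let $m(f)$ be the limit of $|F_n|^{-1}\sum_{x\in F_n}f(x)$ along a nonprincipal ultrafilter. Then $m$ is a mean invariant under left translations, and $m(A)$ is the given $\limsup$. Every left-invariant mean vanishes on finite sets, since all singletons have the same mass.

If $(F_n)$ is two-sided, then $m$ is also right-invariant. The mean
\[
f\mapsto\tfrac12\,\E_x\bigl(f(x)+f(x^{-1})\bigr)
\]
is then invariant under left translations, right translations and inversion. We call such a mean \emph{symmetric}. This one gives $A$ mass at least $m(A)/2$.

\subsection{The kernel of a relation}

Fix a mean $m$. For $R\subseteq G\times G$, put $R_x:=\{y:\ (x,y)\in R\}$.

\begin{lemma}\label{kernel}
There is a measurable $W_R:X\times X\to[0,1]$, unique up to null sets, such that
\begin{equation}\label{W}
\E_x f(x)\ip{1_{R_x}}{g}=\iint W_R(p,q)f(p)g(q)\qquad(f\in\ell^\infty,\ g\in H).
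\end{equation}
\end{lemma}

\begin{proof}
By a step function we mean a finite linear combination of functions $1_U(x)1_V(y)$ with $U,V\subseteq G$. Step functions extend to $X\times X$, are dense in $L^2(\mu\times\mu)$, and satisfy $\E_x\E_yF(x,y)=\iint F$. If $F$ is a step function, then so is $F^+=\max(F,0)$, and
\[
\Lambda(F):=\E_x\E_y1_R(x,y)F(x,y)\leq\iint F^+\leq\|F\|_2.
\]
Hence the linear functional $\Lambda$ is represented by a unique $W_R\in L^2(\mu\times\mu)$, and by continuity $\iint W_RF\leq\iint F^+$ for all $F\in L^2(\mu\times\mu)$. Taking $F=1_{\{W_R>1\}}$ and $F=-1_{\{W_R<0\}}$ shows that $0\leq W_R\leq1$ almost everywhere. Equation \eqref{W} holds for $f=1_U$ and $g=1_V$ by construction, and extends by linearity and continuity.
\end{proof}

For $A\subseteq G$, we write $W_A$ for the kernel of the relation $\{(x,y):\ xy\in A\}$.

\section{A selection lemma}\label{selection}

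All three theorems will be deduced from the following criterion.

\begin{lemma}\label{select}
Let $m$ be a mean that vanishes on finite sets. Suppose that $R,R'\subseteq G\times G$ and $D\subseteq G$ satisfy
\[
\iint W_R(p,q)W_{R'}(q,p)1_D(q)>0.
\]
Then there are injective sequences $(b_n)$ in $G$ and $(c_n)$ in $D$ such that $(b_i,c_j)\in R$ for $i\leq j$ and $(c_i,b_j)\in R'$ for $i<j$.
\end{lemma}

\begin{proof}
Put $K(p,q):=W_R(p,q)W_{R'}(q,p)$. Call a pair $(U,V)$ of subsets of $G$ \emph{good} if $\iint K(p,q)1_U(p)1_V(q)>0$. Given a good pair, let
\[
g(q):=1_V(q)\int K(p,q)1_U(p)\,d\mu(p).
\]
Then $g\neq0$ in $H$, and $0\leq g(q)\leq\int W_R(p,q)1_U(p)\,d\mu(p)$. So \eqref{W} gives
\[
\E_x1_U(x)\ip{1_{R_x}}{g}=\iint W_R(p,q)1_U(p)g(q)\geq\int g^2\,d\mu>0.
\]
Hence $\ip{1_{R_b}}{g}>0$ for infinitely many $b\in U$. This inequality says exactly that $(U,V\cap R_b)$ is good. By the same argument with the two sides exchanged, $(U\cap R'_c,V)$ is good for infinitely many $c\in V$.

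Start from the good pair $(U_0,V_0):=(G,D)$. At stage $n$, choose a new $b_n\in U_{n-1}$ such that $(U_{n-1},V_n)$ is good, where $V_n:=V_{n-1}\cap R_{b_n}$. Then choose a new $c_n\in V_n$ such that $(U_n,V_n)$ is good, where $U_n:=U_{n-1}\cap R'_{c_n}$. We have $c_j\in V_j\subseteq D\cap R_{b_i}$ for $i\leq j$, and $b_j\in U_{j-1}\subseteq R'_{c_i}$ for $i<j$.
\end{proof}

\section{The case of the integers}\label{Z}

If $m$ is an invariant mean on $\Z$ and $m(A)=\alpha$, then $\iint W_A=\alpha$ by \eqref{W}. Since $rs\geq r+s-1$ for $r,s\in[0,1]$, we get $\iint W_A(p,q)W_A(q,p)\geq2\alpha-1$. Lemma \ref{select} therefore already applies when $\alpha>\frac12$. The next lemma covers every positive density.

\begin{lemma}\label{trace}
If $m$ is a symmetric mean on $\Z$ and $m(A)=\alpha>0$, then
\[
\iint W_A(p,q)W_A(q,p)\geq\alpha^2.
\]
\end{lemma}

\begin{proof}
For $g\in H$, define $Lg\in\ell^\infty$ by $Lg(x):=\ip{1_{A-x}}{g}$. As $|Lg(x)|\leq\|g\|_2$, we may regard $L$ as a bounded operator on $H$. By \eqref{W} and continuity,
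\begin{equation}\label{coeff}
\ip{f}{Lg}=\iint W_A(p,q)f(p)g(q)\qquad(f,g\in H).
\end{equation}
Let $M$ be the closure of the range of $L$. Since $L1=\alpha$, we have $1\in M$. We claim that
\begin{equation}\label{sym}
\ip{f}{Lg}=\ip{g}{Lf}\qquad(f,g\in M).
\end{equation}
By continuity, we may assume that $f=Lu$ and $g=Lv$ with $u,v\in\ell^\infty$. Translation invariance gives
\[
g(z-x)=\E_t1_A(z-x+t)v(t)=\E_t1_A(z+t)v(x+t).
\]
Thus $f(x)g(z-x)1_A(z)$ is the inner product of the vectors $f(x)v(x+\cdot)$ and $1_A(z)1_{A-z}$, which form bounded families indexed by $x$ and by $z$. Substituting $y=z-x$ in the inner mean and then using \eqref{swap}, we obtain
\begin{align*}
\ip{f}{Lg}&=\E_x\E_yf(x)g(y)1_A(x+y)\\
&=\E_x\E_zf(x)g(z-x)1_A(z)=\E_z1_A(z)\,\E_xf(x)g(z-x).
\end{align*}
In the same way, $\ip{g}{Lf}=\E_z1_A(z)\,\E_xg(x)f(z-x)$. The two expressions agree because $x\mapsto z-x$ preserves $m$. This proves \eqref{sym}.

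Let $(e_i)_{i\in I}$ be the union of an orthonormal basis of $M$ containing $1$ and an orthonormal basis of $M^\perp$. The functions $e_i(p)e_j(q)$ form an orthonormal basis of $L^2(\mu\times\mu)$, so \eqref{coeff} and Parseval's identity give
\[
\iint W_A(p,q)W_A(q,p)=\sum_{i,j\in I}\ip{e_i}{Le_j}\ip{e_j}{Le_i}.
\]
A term vanishes if $e_i$ or $e_j$ lies in $M^\perp$. Every other term is a square, by \eqref{sym}. The term with $e_i=e_j=1$ equals $\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integers}]
Intervals that witness $\BD(A)>0$ form a two-sided F\o lner sequence in $\Z$, so Section \ref{folner} provides a symmetric mean with $m(A)>0$. By Lemma \ref{trace}, we may apply Lemma \ref{select} with $R=R'=\{(x,y):\ x+y\in A\}$ and $D=\Z$. This gives infinite $B,C\subseteq\Z$ with $B+C\subseteq A$. Replacing them by $B-b$ and $C+b$ for some $b\in B$, we get $C\subseteq A$. Finally, $B$ is bounded below because $B+C\subseteq\N$, so we may replace it by the infinite set $B\cap\N$.
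\end{proof}

\section{The case of a countable amenable group}\label{groups}

\subsection{The high density and one-shift results}

Both parts of Theorem \ref{amenable} follow from one inequality. Its first step is the usual estimate behind Khintchine's recurrence theorem.

\begin{lemma}\label{overlap}
If $m$ is a left-invariant mean on $G$, $A,S\subseteq G$ and $\alpha=m(A)$, then
\[
\iint W_A(p,q)W_S(q,p)1_A(q)\geq\alpha\bigl(\alpha+m(S)-1\bigr).
\]
\end{lemma}

\begin{proof}
Let $u\in H$ be the average of the family $(1_{xA})$. By left invariance, $\ip{u}{1_{yA}}=\E_xm(y^{-1}xA\cap A)=\ip{u}{1_A}$ for every $y$. Taking the mean over $y$ gives $\ip{u}{1_A}=\|u\|_2^2\geq\ip{u}{1}^2=\alpha^2$. Hence, by \eqref{W},
\begin{align*}
\iint W_A(p,q)1_A(q)&=\E_xm(x^{-1}A\cap A)=\E_xm(A\cap xA)\geq\alpha^2,\\
\iint W_S(q,p)1_A(q)&=\E_x1_A(x)m(x^{-1}S)=\alpha\,m(S).
\end{align*}
Now use $rs\geq r+s-1$ for $r,s\in[0,1]$.
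\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
By Lemma \ref{select} with $D=A$, it is enough to find a left-invariant mean and an element $h$ such that
\begin{equation}\label{goal}
\iint W_A(p,q)W_{hA}(q,p)1_A(q)>0.
\end{equation}
If $\BD(A)>\frac12$, take a left-invariant mean with $m(A)>\frac12$. Lemma \ref{overlap} with $S=A$ gives \eqref{goal} with $h$ the identity.

In general we follow \cite{DGJLLM} in enlarging $A$ to $QA$ with $Q$ finite. Take a left-invariant mean $m_0$ with $m_0(A)>0$, and put
\[
\lambda(f):=\lim_Qm_0(f1_{QA}),
\]
where $Q$ runs over the finite subsets of $G$, directed by inclusion. The limit exists for $f\geq0$ by monotonicity, and so for all $f\in\ell^\infty$. The positive functional $\lambda$ is left-invariant, since each map $Q\mapsto xQ$ is an automorphism of the directed set. Also $\lambda(1_A)=m_0(A)>0$ and $\lambda(1_{QA})=m_0(QA)\to\lambda(1)$. Thus $m:=\lambda/\lambda(1)$ is a left-invariant mean with $m(A)>0$, and $m(A)+m(QA)>1$ for some finite $Q$.

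For this mean and $S=QA$, the integral in Lemma \ref{overlap} is positive. By the uniqueness in Lemma \ref{kernel}, the map $S\mapsto W_S$ is additive on disjoint sets. Kernels are nonnegative, so $W_{QA}\leq\sum_{h\in Q}W_{hA}$ almost everywhere. Hence \eqref{goal} holds for some $h\in Q$.
\end{proof}

\begin{remark}\label{indices}
In the arXiv text of \cite[Theorem 4.1]{DGJLLM}, the last condition is printed with $c_jb_i$ in place of $c_ib_j$. We have used the order in \cite[Theorem 3.1]{DGJLLM}, from which that theorem is derived. The printed order must be a misprint, since it would make $A\cap Ad$ infinite for $d=b_1^{-1}b_2\neq1$, and this can fail. Indeed, let $G$ be the group of finitely supported permutations of $\N$, with a F\o lner sequence $(F_n)$ and nonidentity elements $d_1,d_2,\ldots$. Choose $g_n$ inductively so that, for all $i\leq n$, the sets $F_ng_nd_i^{\pm1}$ miss $\bigcup_{k\leq n}F_kg_k$. Any $g_n$ that moves the supports of $d_1,\ldots,d_n$ far enough will do. Then $A=\bigcup_nF_ng_n$ has Banach density $1$, and every $A\cap Ad_i$ is finite.
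\end{remark}

\subsection{The two-sided case}

Here we repeat the proof of Lemma \ref{trace} with one operator for each side of the multiplication.

\begin{proof}[Proof of Theorem \ref{twosided}]
Take a symmetric mean with $\alpha:=m(A)>0$. Let $R:=\{(x,y):\ xy\in A\}$ and $R':=\{(y,x):\ xy\in A\}$. Define bounded operators on $H$ by
\[
Lg(x):=\ip{1_{x^{-1}A}}{g},\qquad L'f(y):=\ip{1_{Ay^{-1}}}{f}.
\]
Let $M$ and $M'$ be the closures of their ranges. Both contain $1$, since $L1=L'1=\alpha$. If $f=Lu$ and $g=L'v$ with $u,v\in\ell^\infty$, then
\[
g(x^{-1}z)=\E_t1_A(tz)v(tx),\qquad f(zy^{-1})=\E_t1_A(zt)u(yt).
\]
These are inner products of bounded families, so invariance and \eqref{swap} give
\begin{align*}
\ip{f}{Lg}&=\E_x\E_zf(x)g(x^{-1}z)1_A(z)=\E_z1_A(z)\,\E_xf(x)g(x^{-1}z),\\
\ip{g}{L'f}&=\E_y\E_zf(zy^{-1})g(y)1_A(z)=\E_z1_A(z)\,\E_yf(zy^{-1})g(y).
\end{align*}
The substitution $x=zy^{-1}$ shows that the right-hand sides agree. By continuity, $\ip{f}{Lg}=\ip{g}{L'f}$ for all $f\in M$ and $g\in M'$.

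Extend orthonormal bases of $M$ and $M'$, each containing $1$, to orthonormal bases $(e_i)$ and $(e'_j)$ of $H$. By \eqref{W} and Parseval's identity,
\[
\iint W_R(p,q)W_{R'}(q,p)=\sum_{i,j}\ip{e_i}{Le'_j}\ip{e'_j}{L'e_i}\geq\alpha^2,
\]
because the terms with $e_i\in M$ and $e'_j\in M'$ are squares, one of them is $\alpha^2$, and all other terms vanish. Lemma \ref{select} with $D=G$ gives infinite $B$ and $C$ with $BC\subseteq A$. To arrange $C\subseteq A$, replace them by $Bb^{-1}$ and $bC$ for some $b\in B$.
\end{proof}

By \cite{KMRRBBt}, every $A\subseteq\N$ of positive Banach density contains a translate of $\{b+b':\ b,b'\in B,\ b\neq b'\}$ for some infinite $B$. Our argument does not give this, since Lemma \ref{select} keeps two separate sets of candidates.

\begin{question}
Is there a version of Lemma \ref{select} with a single set of candidates that yields the theorem of \cite{KMRRBBt} by equally elementary means?
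\end{question}

\end{document}
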